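\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calS{\mathcal{S}}
\def\e{\varepsilon}
\def\tth{\tilde{\theta}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Parameter sets of singular solutions]{Exact structure of the parameter set of singular solutions of an inhomogeneous elliptic equation on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calE$ be the set of $\mu\ge0$ for which $\Delta u+K(|x|)u^p+\mu f(|x|)=0$ has a positive radial singular solution. Katayama and Miyamoto showed that $\calE$ is a finite union of points and intervals if $p$ is supercritical both at $0$ and at $\infty$. For $K(r)=r^\alpha$ we determine all possible shapes of $\calE$ for every $p>1$. It is an interval, possibly empty, for every $f$ if and only if $p$ does not lie strictly between the Sobolev and Joseph--Lundgren exponents. Between these exponents, every finite pattern of slow decay, fast decay and nonexistence which is allowed by their theorem and starts with slow decay is produced by a smooth compactly supported $f$. For general $K$ we prove the exact converse of their theorem, and we describe $\calE$ when $p$ is subcritical at $0$, or supercritical at $0$ and subcritical at $\infty$.
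\end{abstract}
\maketitle

\section{Introduction and main theorems}
Let $N\ge3$, $p>1$ and $\mu\ge0$. The positive radial solutions of $\Delta u+K(|x|)u^p+\mu f(|x|)=0$ in $\R^N\setminus\{0\}$ are the solutions $u\in C^2(0,\infty)$ of
\begin{equation}\label{ODE}
u''+\frac{N-1}{r}u'+K(r)u^p+\mu f(r)=0,\qquad u>0\qquad\text{for }r>0.
\end{equation}
Our standing assumptions are those of \cite{KM}. The functions $K>0$ and $f\ge0$, $f\not\equiv0$, are continuous on $(0,\infty)$, and
\begin{align}
K(r)&=(k_0+o(1))r^\alpha,& f(r)&=O(r^\nu)&&\text{as }r\to0,\label{A0}\\
K(r)&=(k_\infty+o(1))r^\beta,& f(r)&=O(r^{-q})&&\text{as }r\to\infty,\label{Ainf}
\end{align}
where $k_0,k_\infty>0$, $\alpha,\beta,\nu>-2$ and $q>N$. Four exponents $p_0<p_{JL}'<p_S<p_{JL}$ will appear:
\begin{align*}
p_0(\alpha)&:=\frac{N+\alpha}{N-2},&
p_{JL}'(\alpha)&:=1+\frac{2(2+\alpha)}{N-4-\alpha+\sqrt{(2+\alpha)(2N-2+\alpha)}},\\
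p_S(\alpha)&:=\frac{N+2+2\alpha}{N-2},&
p_{JL}(\alpha)&:=1+\frac{2(2+\alpha)}{N-4-\alpha-\sqrt{(2+\alpha)(2N-2+\alpha)}},
\end{align*}
with the convention $p_{JL}(\alpha):=\infty$ if $N\le10+4\alpha$.

\begin{definition}
A solution of \eqref{ODE} is \emph{singular} if $u(r)\to\infty$ as $r\to0$. It has \emph{fast decay} if $r^{N-2}u(r)$ is bounded as $r\to\infty$, and \emph{slow decay} otherwise. We denote by $\calF$ (resp.\ $\calS$) the set of $\mu\ge0$ for which \eqref{ODE} has a singular solution with fast (resp.\ slow) decay, and we put
\[
\calE:=\calF\cup\calS,\qquad \mu^*:=\sup\{\mu\ge0:\text{\eqref{ODE} has a solution}\}.
\]
A pair $(\calF_0,\calS_0)$ of subsets of $[0,\infty)$ is \emph{admissible} if $\calF_0$ is finite and $\calS_0$ is a union of bounded components of $[0,\infty)\setminus\calF_0$.
\end{definition}

In this language the main theorem of Katayama and Miyamoto reads as follows.

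\begin{theorem}[{\cite[Theorem 1.5]{KM}}]\label{TKM}
If $p>\max\{p_S(\alpha),p_S(\beta)\}$, then $(\calF,\calS)$ is admissible.
\end{theorem}

This leaves two questions. What happens for smaller $p$? And which admissible pairs really occur? In particular, one would like to know whether a single threshold separates existence from nonexistence when $K\equiv1$.

Our first theorem concerns smaller $p$. It is known that \eqref{ODE} has no solution if $p\le p_0(\beta)$, and that $0<\mu^*<\infty$ otherwise (see \cite{IK} and Section~2).

\begin{theorem}\label{T1}
Let $p>p_0(\beta)$.
\begin{enumerate}
\item If $p<p_S(\alpha)$, then $\calE=\calF=[0,\mu^*)$.
\item If $p=p_S(\alpha)$ and $K(r)=k_0r^\alpha$ near $0$, then $(0,\mu^*)\subset\calF\subset\calE\subset[0,\mu^*)$.
\item If $p_S(\alpha)<p<p_S(\beta)$, then $\calE$ is compact and $\calS$ is finite. Each component of $[0,\infty)\setminus\calS$ either lies in $\calF$ or contains no accumulation point of $\calF$.
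\item If $\max\{p_S(\alpha),p_{JL}'(\beta)\}<p<p_S(\beta)$, then the set of accumulation points of $\calF$ is exactly $\calS$. Thus $\calE$ is at most countable, and it is infinite if and only if $\calS\ne\emptyset$.
\end{enumerate}
\end{theorem}

The second theorem is the converse of Theorem~\ref{TKM}.

\begin{theorem}\label{T2}
Let $\alpha,\beta>-2$ and $p>\max\{p_S(\alpha),p_S(\beta)\}$. For every admissible pair $(\calF_0,\calS_0)$ there are $K\in C^\infty(0,\infty)$ and $f\in C_c^\infty(0,\infty)$ satisfying the standing assumptions such that $\calF=\calF_0$ and $\calS=\calS_0$.
\end{theorem}

Our main theorem treats the Lane--Emden and H\'enon equations for every $p>1$.

\begin{theorem}\label{T3}
Let $K(r)\equiv r^\alpha$, $\alpha>-2$.
\begin{enumerate}
\item If $p\le p_0(\alpha)$, then $\calE=\emptyset$. If $p_0(\alpha)<p\le p_S(\alpha)$, then $\calE=[0,\mu^*)$.
\item Let $p_S(\alpha)<p<p_{JL}(\alpha)$. Then $(\calF,\calS)$ is admissible, $0\in\calS$ and $\max\calE<\mu^*$. Conversely, let $Q$ be any monic real polynomial of odd degree. For every sufficiently small $\e>0$ there is a nonnegative $f\in C_c^\infty(0,\infty)$ such that
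\begin{equation}\label{pattern}
\calF=\Big\{\mu\ge0: Q\Big(\frac{\mu-1}{\e}\Big)=0\Big\},\qquad
\calS=\Big\{\mu\ge0: Q\Big(\frac{\mu-1}{\e}\Big)<0\Big\}.
\end{equation}
Hence, up to homeomorphisms of $[0,\infty)$, the pairs which occur are exactly the admissible pairs with $0\in\calS$.
\item If $p\ge p_{JL}(\alpha)$, then $\calS=[0,\mu^*)$ and $\calF=\{\mu^*\}$.
\end{enumerate}
\end{theorem}

The last sentence of (2) follows by giving $Q$ a simple zero at each point of $\calF_0$ which has $\calS_0$ on exactly one side, and a double zero at the other points of $\calF_0$. The homeomorphisms cannot be omitted; see Remark~\ref{ratio}.

For $p_S(\alpha)<p<p_{JL}(\alpha)$, \cite[Corollary 1.4]{KM} states that $\mu\in\calE$ if and only if the bounded solutions of \eqref{ODE} are not uniformly bounded. This gives the following.

\begin{corollary}
Let $K(r)\equiv r^\alpha$, $p_S(\alpha)<p<p_{JL}(\alpha)$, $k\ge1$ and $l\ge0$. There is a nonnegative $f\in C_c^\infty(0,\infty)$ such that the set of $\mu$ for which the bounded solutions of \eqref{ODE} have no uniform bound consists of exactly $k$ disjoint nondegenerate compact intervals and $l$ isolated points.
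\end{corollary}

For general $K$ some cases remain open. We do not treat $p=p_S(\alpha)$ without the extra assumption in Theorem~\ref{T1}~(2). For $p=p_S(\beta)>p_S(\alpha)$ we only show that the conclusions of both Theorem~\ref{TKM} and Theorem~\ref{T1}~(3) can fail (Example~\ref{ex}). For $p\le p_{JL}'(\beta)$ we do not know whether $\calF$ can contain an interval in Theorem~\ref{T1}~(3).
\bigskip

We now review related work. Bounded solutions for small forcing terms go back to Bernard \cite{Be}. Infinitely many were found in \cite{BCP,BN} for $p\ge p_{JL}$ and small $\mu$, and in \cite{LG} for supercritical $p$ and forcing terms supported far from the origin. Ishige and Katayama \cite{IK} obtained the existence threshold without radial symmetry, and proved unique solvability at the threshold for $p_{JL}'(\beta)<p<p_{JL}(\min\{\alpha,0\})$. Kumagai and Oka \cite{KO} studied the Gelfand problem with a forcing term in a ball, where the parameter of the radial singular solution is always unique. The closest work is \cite{KM}. For $K=r^\alpha$ and $p>p_S(\alpha)$ it gives $[0,\mu_1)\subset\calS$ for some $\mu_1>0$, but it does not decide whether $\calF$ can have two points. Theorem~\ref{T1}~(4) is an analogue of the resonance found by Flores \cite{F} for $\Delta u+u^p+u^q=0$, where one slow-decay ground state forces infinitely many fast-decay ones.

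The proofs of Theorems~\ref{T2} and \ref{T3}~(2) follow one plan. Near a point of $\calF$, the behavior of the singular solution is decided by the sign of an analytic function of $\mu$. We construct data for which $\calF$ is a single point, at which this function has a zero of prescribed order, and then we unfold this zero. For $K=r^\alpha$ the forcing term is first concentrated on $n$ spheres, and each new sphere raises the order by one. The idea of raising the order of a tangency by a long passage near a saddle followed by a quadratic tangency is due to Gonchenko, Turaev and Shilnikov \cite{GTS}. Here the equation may be perturbed only through a nonnegative forcing term, and all $\mu\ge0$ must be controlled. The induction creates unwanted solutions for larger $\mu$. We remove them by a slowly varying forcing term whose height is close to a saddle-node value.

Section~2 contains apriori estimates, and Section~3 proves Theorem~\ref{T1}. Section~4 prepares the phase plane and the unfoldings. Theorems~\ref{T2} and \ref{T3} are proved in Sections~5 and 6.

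\section{Apriori estimates}
We write $\Delta u=u''+(N-1)u'/r$, $m_u:=-r^{N-1}u'$, $u_+:=\max\{u,0\}$, and
\[
\theta:=\frac{2+\alpha}{p-1},\quad c:=N-2-\theta,\quad a:=c-\theta,\quad \tth:=\frac{2+\beta}{p-1},\quad\tilde c:=N-2-\tth.
\]
Then $a$ has the sign of $p-p_S(\alpha)$, and
\begin{equation}\label{osc}
p_{JL}'(\alpha)<p<p_{JL}(\alpha)\iff 4p\theta c>(N-2)^2\iff 4(p-1)\theta c>a^2.
\end{equation}
For continuous $h\ge0$ let
\[
Gh(r):=\frac1{N-2}\int_0^\infty\max\{r,s\}^{2-N}s^{N-1}h(s)\,ds,\qquad \|h\|:=\int_0^\infty(s+s^{N-1})h(s)\,ds.
\]
With $\omega_0(r):=\min\{1,r^{2-N}\}$ we have $\omega_0(r)\omega_0(s)\le\max\{r,s\}^{2-N}\le\omega_0(r)(1+s^{2-N})$. Hence $\omega:=Gf$ is comparable to $\omega_0$, and
\begin{equation}\label{G}
C_h^{-1}\omega\le Gh\le C\|h\|\,\omega\qquad\text{if }h\not\equiv0.
\end{equation}

\begin{lemma}\label{Lap}
Let $\rho\ge0$, and suppose that $u>0$ and $h:=-\Delta u\ge0$ on $(\rho,\infty)$.
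\begin{enumerate}
\item $m_u$ and $r^{N-2}u$ are nondecreasing. If $\rho=0$, then $m_u\ge0$ and $u\ge Gh$.
\item If $h\ge Ku^p$ and $u'(r)\le0$, then $r^2u(r)^{p-1}\min_{[r,2r]}K\le C(N,p)$.
\item If $h\ge Ku^p$, then $p>p_0(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi:=u+ru'/(N-2)$. Then
\[
m_u'=r^{N-1}h,\quad \xi'=-\frac{rh}{N-2},\quad (r^{N-2}u)'=(N-2)r^{N-3}\xi,\quad u=\xi+\frac{r^{2-N}m_u}{N-2}.
\]
A negative value of $\xi$ would make $u$ negative near $\infty$. If $\rho=0$, a negative value of $m_u$ would make $u$ negative near $0$. Integration now gives (1). Assertion (2) follows from $u(r)\ge\xi(r)\ge(N-2)^{-1}\int_r^{2r}sKu^p\,ds$ and $u\ge2^{2-N}u(r)$ on $[r,2r]$. If $p\le p_0(\beta)$, then $u\ge r^{2-N}/C$ near $\infty$ gives $m_u\to\infty$, and so $r^{N-2}u\to\infty$. This contradicts (2), since $\tth\ge N-2$.
\end{proof}

\begin{lemma}\label{Lliou}
Let $p<p_S(\alpha)$ and $\rho\ge0$. The equation $\Delta y+k_0r^\alpha y^p=0$ has no positive solution on $(\rho,\infty)$ with $y(\rho+)=1$ and $m_y(\rho+)=0$.
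\end{lemma}
\begin{proof}
Suppose that $y$ is such a solution. By Lemma~\ref{Lap}, $c>0$, and $w(t):=e^{\theta t}y(e^t)$ and $w'$ are bounded. The energy $E:=w'^2/2-\theta cw^2/2+k_0w^{p+1}/(p+1)$ satisfies $E'=-aw'^2\ge0$. Its initial value is nonnegative, since $w'=\theta w$ there and $\theta>c$. Thus $E$ has a positive limit. But the limit set of the orbit consists of equilibria, where $E\le0$.
\end{proof}

The next lemma uses a variant of the concave truncation of \cite{BCMR} and the convexity argument of \cite{M}; compare also \cite{IK}.

\begin{lemma}\label{Lmin}
Let $p>p_0(\beta)$. Then $0<\mu^*<\infty$, and the following hold.
\begin{enumerate}
\item For $0\le\mu<\mu^*$ the equation $u=G(Ku^p)+\mu\omega$ has a minimal nonnegative solution $\underline u_\mu$, and $\underline u_\mu\le C_\mu\omega$. If $\mu<\mu'<\mu^*$, then $z:=\underline u_{\mu'}-\underline u_\mu$ is positive and
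\begin{equation}\label{z}
-\Delta z\ge pK\underline u_\mu^{p-1}z+(\mu'-\mu)f.
\end{equation}
\item If $U$ solves \eqref{ODE} with $\mu=\mu^*$, then $\underline u_\mu\uparrow U$ as $\mu\uparrow\mu^*$, $\int_{\R^N}KU^{p+1}dx<\infty$, and
\begin{equation}\label{stab}
\int_{\R^N}|\nabla\varphi|^2dx\ge p\int_{\R^N}KU^{p-1}\varphi^2dx\qquad\text{for }\varphi\in C_c^\infty(\R^N\setminus\{0\}).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By monotone iteration, the integral equation has a minimal solution whenever it has a nonnegative supersolution. Solutions of \eqref{ODE} are supersolutions by Lemma~\ref{Lap}. Since $\|K\omega^p\|<\infty$, the function $2\mu\omega$ is a supersolution for small $\mu$, so $\mu^*>0$. Every solution satisfies $\mu\omega(1)\le u(1)\le C$, so $\mu^*<\infty$.

(1) Let $U$ solve \eqref{ODE} for some $\bar\mu>\mu$, and put $V:=(U^{1-p}+\e\omega^{1-p})^{1/(1-p)}\le C_\e\omega$. This is a concave increasing function of $(U,\omega)$, whose derivative in $U$ is $(V/U)^p$. Therefore $-\Delta V\ge KV^p+\bar\mu(V/U)^pf$. Since $\|(1-(V/U)^p)f\|\to0$ as $\e\to0$, Lemma~\ref{Lap} and \eqref{G} give $V\ge G(KV^p)+\mu\omega$ for small $\e$. Thus $\underline u_\mu\le V$. The iteration gives $z\ge(\mu'-\mu)\omega$, and convexity gives \eqref{z}.

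(2) The limit $u_*:=\lim_{\mu\uparrow\mu^*}\underline u_\mu\le U$ is a solution. If $u_*\ne U$, then $V:=(U+u_*)/2$ satisfies $-\Delta V=KV^p+\mu^*f+h$ with $h\ge0$, $h\not\equiv0$. By \eqref{G} it is a supersolution for some $\mu>\mu^*$, which is impossible. Next, multiplying \eqref{z} by $\varphi^2/z$ gives \eqref{stab} with $u=\underline u_\mu$ in place of $U$. Since $u\le C\omega$, a cutoff argument allows $\varphi=u$. Hence
\[
(p-1)\int Ku^{p+1}dx\le\mu\int fu\,dx\le\mu^*\int fU\,dx.
\]
The last integral is finite because $U\le U(1)\max\{1,r^{2-N}\}$. We let $\mu\uparrow\mu^*$.
\end{proof}

From now on, solutions are continued past their zeros with $u_+^p$ in place of $u^p$. Let $u(\cdot;\zeta,\mu)$ be the solution with $u(0)=\zeta>0$. It is obtained from a Volterra equation by contraction, and its Cauchy data at $r$ are analytic in $(\zeta,\mu)$ as long as it is positive on $[0,r]$. We quote the following local results.

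\begin{proposition}[{\cite[Lemma 2.3, Theorems 3.3, 3.7 and 4.1]{KM}}]\label{Ploc}
Let $p>p_S(\alpha)$ and $\gamma:=(\theta c/k_0)^{1/(p-1)}$.
\begin{enumerate}
\item For each $\mu\in\R$ exactly one solution $u^*_\mu$ satisfies $r^\theta u^*_\mu(r)\to\gamma$ as $r\to0$. For $\mu\ge0$, every singular solution equals $u_\mu^*$. The Cauchy data of $u^*_\mu$ at $r$ are continuous in $\mu$, and analytic where $u^*_\mu>0$ on $(0,r]$.
\item $u(\cdot;\zeta,\mu)\to u^*_\mu$ in $C^1_{\rm loc}(0,\infty)$ as $\zeta\to\infty$.
\item If $p<p_{JL}(\alpha)$, the number of zeros of $u^*_\mu-u(\cdot;\zeta,\mu)$ in $(0,1)$ tends to $\infty$ as $\zeta\to\infty$.
\end{enumerate}
\end{proposition}
These limits are uniform for bounded $\mu\ge0$; see the beginning of \cite[Section 6]{KM}. For $\mu\ge0$ we have $(u^*_\mu)'<0$, so $u^*_\mu$ either is positive or takes negative values. Consequently, if $p>p_S(\alpha)$, then $\calE$ is compact and $\calF\cap\calS=\emptyset$.

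\section{Proof of Theorem~\ref{T1}}
\begin{proof}[Proof of Theorem~\ref{T1} (1) and (2)]
\emph{Step 1: $\mu^*\notin\calE$.} Suppose that $U$ is a singular solution for $\mu^*$. By Lemma~\ref{Lmin}, $\zeta:=\underline u_\mu(0)\to\infty$ as $\mu\uparrow\mu^*$. Since $\zeta-\underline u_\mu(r)\le C\int_0^rs(K\zeta^p+\mu f)\,ds$, we have $U\ge\underline u_\mu\ge\zeta/2$ for $r\le\delta\zeta^{-1/\theta}$, with a fixed $\delta>0$. The integral of $KU^{p+1}$ over this shrinking ball is at least $C^{-1}\zeta^{p+1-(N+\alpha)/\theta}=C^{-1}\zeta^{-a/\theta}$. As $a\le0$, this contradicts $KU^{p+1}\in L^1(\R^N)$.

\emph{Step 2: the linearized equation.} Fix $0\le\mu<\mu'<\mu^*$, with $\mu>0$ in case (2). Let $u:=\underline u_\mu$, and let $z$ be as in \eqref{z}. Let $\phi$ solve $\Delta\phi+pKu^{p-1}\phi=0$ with $r^{N-2}\phi\to1$ as $r\to\infty$. The Wronskian
\[
W:=zm_\phi-\phi m_z=-r^{N-1}z^2(\phi/z)'
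\]
vanishes at $\infty$, and $W'\le-(\mu'-\mu)r^{N-1}f\phi$ where $\phi>0$. Hence $\phi/z$ is nonincreasing, $\phi>0$ on $(0,\infty)$, and $W(0+)>0$. Since $m_z\ge0$ and $z$ is bounded, $m_0:=m_\phi(0+)>0$.

For $\e>0$ let $y=y_\e$ solve
\[
\Delta y+K\{(u+y)_+^p-u^p\}=0,\qquad\lim_{r\to\infty}r^{N-2}y=\e.
\]
The Volterra equation at $\infty$ shows that $r^{N-2}(y/\e-\phi)\to0$ and $m_y/\e\to m_\phi$ as $\e\to0$, uniformly on each $[r_0,\infty)$. Let $(\rho,\infty)$ be the maximal interval on which $y'<0$. Then $\rho\to0$ as $\e\to0$, and
\begin{equation}\label{ybound}
0<m_y\le(N-2)\e,\qquad0<y\le\e r^{2-N}\qquad\text{on }(\rho,\infty).
\end{equation}
If $\rho=0$ and $y$ is unbounded for some $\e$, then $u+y$ is a singular fast-decay solution, and $\mu\in\calF$. Otherwise $\zeta:=y(\rho+)<\infty$ and $m_y(\rho+)=0$ for all small $\e$. We show that this is impossible.

\emph{Step 3: $p<p_S(\alpha)$.} If $\zeta$ stays bounded along a sequence $\e\to0$, then \eqref{ybound} gives $m_y(r)\le C\e\int_0^rsK\,ds$. Thus $m_0\le C\int_0^rsK\,ds$ for every $r>0$, which is false. So $\zeta\to\infty$. Since $-\Delta y\ge Ky^p$, Lemma~\ref{Lap}~(2) shows that $\rho\zeta^{1/\theta}$ is bounded. The functions $\zeta^{-1}y(\zeta^{-1/\theta}r)$, $r>\rho\zeta^{1/\theta}$, take values in $(0,1]$. Passing to the limit in their integral equations along a subsequence, we obtain a nonnegative solution of the initial value problem in Lemma~\ref{Lliou}. It is positive, since any zero would be a double zero. This contradicts that lemma.

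\emph{Step 4: $p=p_S(\alpha)$.} Let
\[
P[v]:=r^N\Big(\frac{v'^2}2+\frac{Kv^{p+1}}{p+1}\Big)+\frac{N-2}2r^{N-1}vv',\qquad\Pi:=P[u+y]-P[u].
\]
Where $K=k_0r^\alpha$ and $r>\rho$, we have $\Pi'=-\mu r^{N-1}f\,(ry'+\frac{N-2}2y)$, so $|\Pi'|\le C\e rf$ by \eqref{ybound}. Note that $ru'(r)\to0$ as $r\to0$. If $\rho=0$, then $\Pi(0+)=0$. If $\rho>0$, then $\Pi(\rho)\ge\frac{N-2}2\rho^{N-1}u'(\rho)y(\rho)=o(\e)$. Dividing by $\e$ and letting $\e\to0$, we get, for small $r$,
\[
r^N(u'\phi'+Ku^p\phi)+\frac{N-2}2r^{N-1}(u\phi'+u'\phi)\ge-C\int_0^rsf\,ds.
\]
As $r\to0$ the left side tends to $-\frac{N-2}2u(0)m_0<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} (3) and (4)]
The Kelvin transform $r^{2-N}u(1/r)$ solves an equation of the same form. Its coefficients satisfy \eqref{A0} with the exponents $\hat\alpha:=(N-2)p-N-2-\beta>-2$ and $q-N-2>-2$. Since $(2+\hat\alpha)/(p-1)=\tilde c<\tth$, we have $p>p_S(\hat\alpha)$. By \eqref{osc}, $p<p_{JL}(\hat\alpha)$ if and only if $p>p_{JL}'(\beta)$. Thus Proposition~\ref{Ploc} applies at $\infty$. It provides the only possible slow-decay solution $v^*_\mu$, which is the limit as $\eta\to\infty$ of the solutions $v(\cdot;\eta,\mu)$ with $r^{N-2}v\to\eta$ at $\infty$.

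We record the Cauchy data of a function $u$ as $w(0)+iw'(0)\in\mathbb C$, where $w(t)=e^{\tth t}u(e^t)$. Let $A(\mu)$ be the data of $v^*_\mu-u^*_\mu$, and let $B(\eta,\mu)\neq0$ be those of $v^*_\mu-v(\cdot;\eta,\mu)$. Since $u^*_\mu$ is decreasing, it is positive if it is positive near $\infty$. Hence
\[
\calS=\{\mu\ge0:A(\mu)=0\},\qquad\calF=\{\mu\ge0:A(\mu)=B(\eta,\mu)\text{ for some }\eta=\eta(\mu)>0\}.
\]
The set $\calS$ is compact, and $A$ is analytic near each of its points. If $\calS$ were infinite, $A$ would vanish near the largest accumulation point of $\calS$, which is absurd. So $\calS$ is finite.

Let $\mu_j\in\calF$ and $\mu_j\to\mu_0$. Then $\mu_0\in\calE$, and $\eta(\mu_j)\ge u^*_{\mu_j}(1)$ is bounded away from $0$. An infinite limit point of $\eta(\mu_j)$ forces $\mu_0\in\calS$. A finite one forces $\mu_0\in\calF$ and equals $\eta(\mu_0)$. Therefore $\eta$ is continuous on $\calF$, and $\eta(\mu)\to\infty$ as $\mu$ approaches $\calS$.

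For $\mu_0\in\calF$, the function $B$ is analytic near $(\eta(\mu_0),\mu_0)$. Moreover $\partial_\eta B\ne0$, since $\partial_\eta v$ is a nontrivial solution of a linear equation. We solve one of the two real equations $A=B$ for $\eta$ and insert the result into the other. This shows that, near $\mu_0$, $\calF$ is the set of nonnegative zeros of an analytic function. The accumulation points of $\calF$ thus form an open and closed subset of each component of $[0,\infty)\setminus\calS$. This proves (3).

Now let $p>p_{JL}'(\beta)$ and $z(t):=e^{\tth t}(v^*_\mu-v)(e^t)$. Choose the continuous argument of $z+iz'$ which lies in $(-\pi/2,\pi/2)$ for large $t$. Its derivative is $-1$ at each zero of $z$. Its value $\Theta(\eta,\mu)$ at $t=0$ is a continuous argument of $B$, and Proposition~\ref{Ploc} gives
\begin{equation}\label{spiral}
|B|\to0,\quad\Theta\to\infty\qquad\text{as }\eta\to\infty,\text{ uniformly for bounded }\mu.
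\end{equation}
On the other hand, $A$ has a zero of finite order at each $\mu_0\in\calS$, so $\arg A$ has finite one-sided limits there. If a component of $[0,\infty)\setminus\calS$ lay in $\calF$, it would be bounded, and $\arg A(\mu)=\Theta(\eta(\mu),\mu)$ would diverge at its right endpoint. Hence $\calF$ can accumulate only at $\calS$.

Conversely, let $\mu_0\in\calS$ and let $\delta>0$ be small. Take $\eta_1$ with $|B(\eta,\mu_0+\delta)|<|A(\mu_0+\delta)|$ for $\eta\ge\eta_1$. Then take an integer $j$, and afterwards $\eta_2>\eta_1$, such that
\[
\Theta(\eta_1,\mu)<\arg A(\mu)+2\pi j<\Theta(\eta_2,\mu)\qquad\text{for }\mu_0\le\mu\le\mu_0+\delta,
\]
where $\arg A$ is extended continuously to $\mu_0$. Since $|B|>|A|$ at $\mu=\mu_0$, the Poincar\'e--Miranda theorem gives a common zero of $|B|-|A|$ and $\Theta-\arg A-2\pi j$ in $[\eta_1,\eta_2]\times(\mu_0,\mu_0+\delta)$. Thus $\calF$ meets $(\mu_0,\mu_0+\delta)$, and (4) follows.
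\end{proof}

\begin{example}\label{ex}
(i) In the range of Theorem~\ref{T1}~(4), the function $u:=(r^\theta+r^{\tth})^{-1}$ is a concave increasing function of $(r^{-\theta},r^{-\tth})$, so $\Delta u<0$. The weight $K:=-u^{-p}\Delta u$ satisfies the standing assumptions, and $0\in\calS$. Hence $\calF$ is infinite for every $f$.

(ii) Let $p=p_S(\beta)>p_S(\alpha)$, and let $f$ have compact support. Since $\theta<\tth$, by smoothing a concave corner we find $u>0$ with $\Delta u<0$ which is a multiple of $r^{-\theta}$ near $0$ and equals $r^{-\tth}(1+1/\log r)$ near $\infty$. Let $K:=-u^{-p}\Delta u$. We claim that $\calS$ is compact and contains an interval. It is then neither open in $[0,\infty)$ nor finite.

For large $t$, the function $w(t):=e^{\tth t}u^*_\mu(e^t)$ solves $w''-\tth^2w+L(t)w_+^p=0$, where $L\to\tth^2$ and $L'\sim(p-1)\tth^2t^{-2}$. Put
\[
E:=\frac{w'^2}2-\frac{\tth^2w^2}2+\frac{Lw_+^{p+1}}{p+1},\qquad\text{so that}\qquad E'=\frac{L'w_+^{p+1}}{p+1}\ge0.
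\]
For $\mu=0$, $E$ has a negative limit. While $E<0$, its increase after a time $t$ is $O(1/t)$. Hence, for small $\mu$, $E$ stays below a negative constant, and $\mu\in\calS$.

For every $\mu\in\calE$ we have $E\le0$ for large $t$. Otherwise all late critical points of $w$ are strict maxima, so the bounded function $w$ converges to an equilibrium of the limit equation, where the energy is nonpositive. Suppose now that $\mu_j\in\calS$ tend to a point of $\calF$, and let $w_j$ be the corresponding functions. Fix $d>0$ such that $w''\ge\tth^2w/4$ whenever $0<w\le d$ and $t$ is large. At a fixed large time $t_1$ we have $w_j<d$ and $w_j'<0$ for large $j$. If $w_j$ decreased forever, it would decay exponentially, hence like $e^{-\tth t}$, contrary to $\mu_j\in\calS$. So $w_j$ has a first minimum $\e_j$ at some $s_j>t_1$, and $\e_j\to0$. Comparison with $\e_j\cosh(\tth(t-s_j)/2)$ shows that $w_j$ returns to $d$ before the time $C|\log\e_j|$. Since $|w_j'|\le\tth w_j$, we obtain
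\[
\tfrac12\tth^2\e_j^2\ge-E(s_j)\ge\int_{s_j}^\infty E'\,dt\ge C^{-1}|\log\e_j|^{-2},
\]
a contradiction. As $\calE$ is compact, so is $\calS$.
\end{example}

\section{Phase plane and unfoldings}
Let $K=r^\alpha$ and $p>p_S(\alpha)$. With $w(t):=e^{\theta t}u(e^t)$ and $g(t):=e^{(2+\theta)t}f(e^t)$, the equation becomes
\begin{equation}\label{EF}
w''+aw'+F(w)+\mu g(t)=0,\qquad F(w):=w_+^p-\theta cw.
\end{equation}
By Lemma~\ref{Lap}, every solution which is positive on $\R$ satisfies
\begin{equation}\label{univ}
|w|+|w'|\le C(N,p,\alpha).
\end{equation}
We call $(w,w')$ the \emph{state}. Let $E:=w'^2/2+\int_0^wF$, and let $\bar w>\gamma$ be the positive zero of $\int_0^wF$. Where $g=0$ we have $E'=-aw'^2$. The origin is then a saddle with eigenvalues $\theta$ and $-c$, and $(\gamma,0)$ is a sink which attracts the region $\{w>0,\ E<0\}$.

Suppose that $g\ge0$ has compact support. We also allow sums of Dirac masses; a mass $\sigma\delta_T$ lowers $w'$ by $\mu\sigma$ at time $T$. We call a solution \emph{slow} if it is positive and tends to $\gamma$, \emph{fast} if it is positive and tends to $0$, and \emph{crossing} if it takes a negative value. For all solutions below, $e^{-\theta t}w$ is nonincreasing, so positivity at one time implies positivity at all earlier times. Being slow and being crossing are open conditions on the state at a time after the support of $g$.

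\begin{lemma}\label{Lphase}
There is a positive analytic function $S$ on $(0,\bar w)$ such that $D:=w'+S(w)$ has the following properties.
\begin{enumerate}
\item $S(w)=w\,s(w^{p-1})$ for small $w$, where $s$ is analytic at $0$ and $s(0)=c$. Also, $D>0$ on $\{w>0,\ E<0\}$.
\item While $0<w<\bar w$, solutions of \eqref{EF} satisfy
\begin{equation}\label{D}
w'=D-S(w),\qquad D'=\kappa(w)D-\mu g,\qquad\kappa:=-F/S.
\end{equation}
\item Suppose that $g=0$ after $t_0$, that $0<w(t_0)<\bar w$, and that $w'(t_0)\le0$ or $E(t_0)<0$. Then $w$ is slow, fast or crossing according as $D(t_0)>0$, $D(t_0)=0$ or $D(t_0)<0$. Fast solutions are $O(e^{-ct})$ as $t\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g=0$, the variables $X:=w^{p-1}$ and $Y:=w'/w$ solve
\[
X'=(p-1)XY,\qquad Y'=-(Y-\theta)(Y+c)-X.
\]
The stable manifold of the saddle $(0,-c)$ is an analytic graph $Y=-s(X)$. It gives a solution $w=O(e^{-ct})$, along which $E$ decreases strictly to $0$. Followed backward, this solution has $w'\le-\sqrt{2E}<0$ until it reaches $\bar w$. Thus its orbit contains a graph $w'=-S(w)$ over $(0,\bar w)$, and (1) holds. The equation gives $S'=a-F/S$, and (2) follows.

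In (3), the case $D(t_0)=0$ is clear. Note that $\kappa>0$ on $(0,\gamma)$. If $D(t_0)<0$, then $w'<-S(w)$, so $w$ falls below $\gamma$. After that $|D|$ increases, and $w$ crosses zero. Let $D(t_0)>0$, and suppose that the orbit never enters $\{w>0,\ E<0\}$. Then $-S(w)<w'<0$ for all later times, so $w$ stays positive and the state tends to the origin. This is impossible, since $D$ is positive and eventually increasing.
\end{proof}

Let $H(x,\lambda)$ be real analytic near $(x_0,\lambda^0)\in\R\times\R^k$. We call $H$ \emph{versal of order $n$} at this point if $H(\cdot,\lambda^0)$ has a zero of exact order $n$ at $x_0$ and the map $\lambda\mapsto(\partial_x^jH(x_0,\lambda))_{0\le j<n}$ has rank $n$ at $\lambda^0$. This property is preserved under multiplication by a nonvanishing analytic function. We write $H_\ell\Rightarrow H$ if these real analytic functions extend holomorphically to a fixed complex neighborhood and converge uniformly there.

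\begin{lemma}\label{Lvers}
Let $H$ be versal of order $n$ at $(x_0,\lambda^0)$.
\begin{enumerate}
\item If $H_\ell\Rightarrow H$, there are real $\lambda^\ell\to\lambda^0$ such that, for large $\ell$, $H_\ell$ is versal of order $n$ at $(x_0,\lambda^\ell)$, and $H_\ell(x,\lambda^\ell)$ has the sign of $H(x,\lambda^0)$ on a fixed neighborhood of $x_0$.
\item If $\partial_x^nH(x_0,\lambda^0)<0$ and $Q$ is a monic real polynomial of degree $n$, there are real $\lambda^\e\to\lambda^0$ such that, for small $\e>0$, $H(x,\lambda^\e)$ has the sign of $-Q((x-x_0)/\e)$ on a fixed neighborhood of $x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Freezing some parameters, we may assume $k=n$. In (1), the inverse function theorem gives $\lambda^\ell$. By the maximum principle, $H_\ell(x,\lambda^\ell)/(x-x_0)^n$ converges to $H(x,\lambda^0)/(x-x_0)^n$ uniformly near $x_0$. In (2), the Weierstrass preparation theorem writes $H$ as a negative function times a monic polynomial of degree $n$ in $x-x_0$. By versality, its lower coefficients are local coordinates in $\lambda$. We choose them so that the polynomial is $\e^nQ((x-x_0)/\e)$.
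\end{proof}

\section{Proof of Theorem~\ref{T2}}
We begin with a discrete model. For $\lambda=(k_1,h_1,\dots,k_n,h_n)\in(0,\infty)^{2n}$ define $Z_j(\mu,\lambda)$ by
\[
Z_0:=1,\qquad Z_j:=Z_{j-1}-k_j(Z_{j-1})_+^p-h_j\mu.
\]

\begin{lemma}\label{Lmodel}
For each $n\ge1$ there is $\lambda^0$ such that $Z_j(0,\lambda^0)>0$ for $j<n$, $Z_n$ is versal of order $n$ at $(0,\lambda^0)$, and $Z_n(\mu,\lambda^0)<0$ for all $\mu>0$.
\end{lemma}
\begin{proof}
Let $x_*:=\max_{y>0}(y-y^p)$. For $x\le x_*$ let $\psi(x)$ be the largest root of $y-y^p=x$. Lagrange inversion gives
\[
\psi(x)=1-\sum_{j\ge1}c_jx^j,\qquad c_j=\frac1{(p-1)\,j!}\prod_{i=1}^{j-1}\Big(\frac{j-1}{p-1}+i\Big)>0.
\]
Since $\psi$ is analytic on $[0,x_*)$, Pringsheim's theorem and monotone convergence show that this expansion holds on $[0,x_*]$. Hence the Taylor polynomial $\psi_n$ of degree $n$ exceeds $\psi$ on $(0,x_*]$, and
\begin{equation}\label{neg}
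\psi_n-\psi_n^p-x<0\qquad\text{for }0<x\le x_*.
\end{equation}

For $n=1$ take $k_1=h_1=1$. Assume the lemma for $n$. On an $n$-dimensional slice of parameters through $\lambda^0$, the first Taylor coefficients $\mathbf a=(a_0,\dots,a_{n-1})$ are coordinates:
\[
Z_n=\sum_{j<n}a_j\mu^j-\mu^n\big(d+O(|\mu|+|\mathbf a|)\big),\qquad d>0.
\]
For a polynomial $\phi=\sum_{j\le n}b_jx^j$ near $\psi_n$ and small $\e>0$, put
\[
\delta:=-d\e^n/b_n,\qquad a_j:=\delta\e^{-j}b_j,\qquad k_{n+1}:=\delta^{1-p},\qquad h_{n+1}:=\delta/\e,\qquad\mu=\e x.
\]
Then $\hat Z:=Z_n/\delta\to\phi$ as $\e\to0$, locally uniformly for complex $(x,b_0,\dots,b_n)$, and $Z_{n+1}/\delta=\hat Z-\hat Z_+^p-x$. Near $x=0$ the limit $\phi-\phi^p-x$ is a nonvanishing multiple of $\phi-\psi$. It is therefore versal of order $n+1$ at $x=0$, $\phi=\psi_n$. Lemma~\ref{Lvers}~(1) and \eqref{neg} give parameters at which $Z_{n+1}$ is versal of order $n+1$ and negative for $0<x\le x_*$. For $x>x_*$ it is negative by the definition of $x_*$. Finally, at $\mu=0$ we have $Z_n=\delta b_0>0$, and the earlier $Z_j$ remain positive.
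\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Using simple and double zeros, choose a monic real polynomial $Q$ of degree $n\ge1$ with $\calF_0=\{\mu\ge0:Q(\mu)=0\}$ and $\calS_0=\{\mu\ge0:Q(\mu)<0\}$. Let $\lambda^0$ be as in Lemma~\ref{Lmodel}. In the variable $t=\log r$, with $\xi:=u+u_t/(N-2)$, the equation reads
\begin{equation}\label{sys}
u_t=(N-2)(\xi-u),\qquad\xi_t=-k(t)u_+^p-\mu h(t),\qquad(k,h):=\frac{r^2(K,f)}{N-2}.
\end{equation}
For large $\ell$ let $\varrho_\ell\in C_c^\infty(0,1/\ell)$ be nonnegative with integral $1$, and let $t_\ell:=n\ell+1/\ell$. We define $K$ and $f$ by
\[
k(t):=k^\ell(t)+\sum_{j=1}^nk_j\varrho_\ell(t-j\ell),\qquad h(t):=\sum_{j=1}^nh_j\varrho_\ell(t-j\ell).
\]
Here $k^\ell$ is smooth and positive, $\int_0^{t_\ell}k^\ell dt\le1/\ell$, and, with $A_0:=(N-2)/c$,
\[
k^\ell(t)=\theta A_0^{-p}e^{(2+\alpha)t}\quad\text{for }t\le0,\qquad k^\ell(t)=\ell^{-1}e^{(2+\beta)(t-t_\ell)}\quad\text{for }t\ge t_\ell.
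\]
The standing assumptions hold, and $u^*_\mu=A_0e^{-\theta t}$ for $t\le0$. Thus $(u,\xi)=(A_0,1)$ at $t=0$.

Between two pulses, $\xi$ changes by $O(1/\ell)$ and $u$ relaxes exponentially to $\xi$. During the $j$-th pulse, $u$ changes by $O(1/\ell)$ and $\xi$ drops by $k_ju_+^p+h_j\mu+o(1)$. By induction on $j$,
\begin{equation}\label{limit}
(u,\xi)(t_\ell)\to(Z_{n-1},Z_n)\qquad\text{as }\ell\to\infty,
\end{equation}
locally uniformly for real $(\mu,\lambda)$. The same argument works on a complex neighborhood of $(0,\lambda^0)$. Indeed, $u$ then stays close to the convex hull of $A_0,Z_0,\dots,Z_{n-1}$, which lies in the right half-plane.

Let $\sigma^{p-1}:=(N-2)/\ell$. For $\tau\ge0$ the function $\sigma e^{\tth\tau}u(t_\ell+\tau)$ solves \eqref{EF} with $g=0$ and with $\beta$ in place of $\alpha$. For $(\mu,\lambda)$ near $(0,\lambda^0)$ it is small, positive and decreasing at $\tau=0$. By Lemma~\ref{Lphase}, applied with $\beta$, it is slow, fast or crossing according to the sign of
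\[
H_\ell:=\frac{D}{(N-2)\sigma}=\Big[\xi+\frac{u\,\{s(\sigma^{p-1}u^{p-1})-\tilde c\}}{N-2}\Big]_{t=t_\ell}.
\]
Here $s(0)=\tilde c$, so $H_\ell\Rightarrow Z_n$.

Fix a small $\delta>0$. For $\lambda$ close to $\lambda^0$ and large $\ell$, we have $\xi(t_\ell)<0$ for all $\mu\ge\delta$. This follows from \eqref{limit} if $\mu\le2/h_1$, and from $\xi(t_\ell)\le1-h_1\mu$ otherwise. Since positive solutions have $\xi\ge0$, we get $\calE\subset[0,\delta)$. We now apply Lemma~\ref{Lvers}~(1), fix a large $\ell$, and apply Lemma~\ref{Lvers}~(2) to $H_\ell$ at $(0,\lambda^\ell)$. Since $H_\ell(\cdot,\lambda^\ell)<0$ on $(0,\delta]$, we obtain $\e>0$ and $\lambda$ such that $H_\ell(\mu,\lambda)$ has the sign of $-Q(\mu/\e)$ on $[0,\delta]$. For small $\e$ this means $(\calF,\calS)=(\e\calF_0,\e\calS_0)$. It remains to replace $f$ by $\e f$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}
In this section $K=r^\alpha$. Until the end of Lemma~\ref{Lcut} we assume $p_S(\alpha)<p<p_{JL}(\alpha)$.

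For $\zeta>0$ let $\Gamma(\zeta)$ be the state at $t=0$ of $e^{\theta t}u(e^t;\zeta,0)$. By scaling, its state at time $t$ is $\Gamma(e^{\theta t}\zeta)$. The curve $\Gamma$ is the positive branch of the unstable manifold of the origin. It lies in $\{w>0,\ E<0\}$ and joins $\Gamma(0):=(0,0)$ to $\Gamma(\infty):=(\gamma,0)$. By \eqref{osc} the latter point is a focus, so $\Gamma$ crosses the line $w=\gamma$ infinitely often. At these crossings $w'$ alternates in sign, starting with $w'>0$, and $|w'|$ decreases strictly because $E$ does.

Let $M(\zeta):=D(\Gamma(\zeta))>0$. By \eqref{D}, $\theta\zeta M'=\kappa M$. So the critical points of $M$ are exactly the crossings, and there $M=S(\gamma)+w'$. They are nondegenerate, since $\kappa'(\gamma)<0$. If $\zeta_0$ is the second crossing and $M_0:=M(\zeta_0)$, then
\begin{equation}\label{fold}
M_0>0,\qquad M'(\zeta_0)=0,\qquad q_0:=\tfrac12M''(\zeta_0)>0,\qquad M>M_0\ \text{ on }(\zeta_0,\infty].
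\end{equation}

We first describe a long passage near the saddle, where $F$ need not be smooth.

\begin{lemma}\label{Lpass}
There are $\rho\in(0,\gamma)$ and a positive analytic function $\chi$ on $(0,\rho)$ with the following property. Let $\Phi_T(y,z)$ be the state at time $T$ of the solution of \eqref{EF} with $g=0$, $w(0)=y$ and $\chi(y)D(0)=e^{-\theta T}z$. Let $y_0\in(0,\rho)$.
\begin{enumerate}
\item For each $z_0>0$, $\Phi_T(y,z)\Rightarrow\Gamma(z)$ near $(y_0,z_0)$ as $T\to\infty$.
\item If $T_j\to\infty$, $y_j\to y_0$, $z_j>0$, $e^{-\theta T_j}z_j\to0$ and $z_j\to z\in[0,\infty]$, then $\Phi_{T_j}(y_j,z_j)\to\Gamma(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $w$ with $\operatorname{Re}w>0$, the functions $s=s(w^{p-1})$ and $\kappa=(\theta c-w^{p-1})/s$ are holomorphic, and $|s-c|+|\kappa-\theta|\le C|w|^{p-1}$. Take $w(0)=y$ and $D(0)=e^{-\theta T}d$, with $y$ and $d$ in the sector $\{0<|\cdot|<\rho,\ |\arg(\cdot)|<\pi/8\}$. By \eqref{D},
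\[
D(t)=D(0)e^{\int_0^t\kappa},\qquad w(t)=ye^{-\int_0^ts}+\int_0^te^{-\int_\tau^ts}D(\tau)\,d\tau.
\]
As long as $t\le T$ and $\int_0^t(|s-c|+|\kappa-\theta|)\le\pi/8$, every term in the formula for $w$ has argument in $[-\pi/4,\pi/4]$. Hence $\operatorname{Re}w\ge|y|e^{-ct}/C$ and
\begin{equation}\label{pass}
|w(t)|+|D(t)|\le C\big(|y|e^{-ct}+|d|e^{-\theta(T-t)}\big).
\end{equation}
This bounds the integral by $C\rho^{p-1}$, which is less than $\pi/8$ for small $\rho$. So the solution exists on $[0,T]$, is holomorphic in $(y,d)$, and satisfies \eqref{pass}. The same holds for $d=0$. Let $I(y):=\int_0^\infty(\kappa-\theta)\,dt$ along that solution, and put $\chi:=e^I/(N-2)$.

Let $y,d$ be real. By \eqref{pass}, any limit of $w(T+\cdot)$ as $T\to\infty$ is a nonnegative solution on $(-\infty,0]$ of size $O(e^{\theta t})$. Its state is therefore $\Gamma(e^{\theta t}\zeta)$ for some $\zeta\ge0$, and along it $e^{-\theta t}D\to(\theta+c)\zeta=(N-2)\zeta$ as $t\to-\infty$. On the other hand, \eqref{pass} gives
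\[
e^{\theta L}D(T-L)=d\exp\big(I(y)+o(1)+O(e^{-\theta(p-1)L})\big)\qquad\text{as }T\to\infty.
\]
Thus $\zeta=\chi(y)d=z$. Vitali's theorem now gives (1) for small $z_0$. For general $z_0$, apply the flow for a fixed large time $L$ to $\Phi_{T-L}(y,e^{-\theta L}z)$.

In (2), the case $0<z<\infty$ follows from (1), and the case $z=0$ from \eqref{pass}. If $z=\infty$, fix a large $Z$ and let $T_j':=T_j-\theta^{-1}\log(z_j/Z)$. Then $T_j'\to\infty$, and the state at time $T_j'$ tends to $\Gamma(Z)$. Since $Z$ is arbitrary and $\Gamma(\infty)$ is stable, the assertion follows.
\end{proof}

Let $g_\lambda$ be a family of forcing terms with compact support in $(-\infty,0)$. The function $u_\mu^*$ corresponds to the solution of \eqref{EF} which equals $\gamma$ near $-\infty$. We call it the \emph{singular orbit}. Along it we put
\[
y(\mu,\lambda):=w(0),\qquad H(\mu,\lambda):=\chi(w(0))D(0),
\]
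whenever $0<w(0)<\rho$.

\begin{lemma}\label{Lind}
For each $n\ge1$ there are $\lambda^0\in(0,\infty)^n$ and a family $g_\lambda=\sum_{j=1}^n\lambda_jg_j$, with nonnegative $g_j\in C_c^\infty(-\infty,0)$, such that
\begin{enumerate}
\item for $\lambda=\lambda^0$ the singular orbit is slow if $0\le\mu<1$, and fast if $\mu=1$;
\item $y_0:=y(1,\lambda^0)\in(0,\rho)$, and $H$ is versal of order $n$ at $(1,\lambda^0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct such a family with Dirac masses $g_j=\delta_{t_j}$. For (2) it suffices that $D$, evaluated just after the last mass, is versal of order $n$. Indeed, by \eqref{D} its later values are positive analytic multiples of this one, and we can translate $t$. For $n=1$ that value is $S(\gamma)-\lambda_1\mu$, and we take $\lambda^0=S(\gamma)$. Assume now that the family has been constructed for $n$.

\emph{Step 1: adding a mass.} We use the first Taylor coefficients $\mathbf a=(a_0,\dots,a_{n-1})$ as coordinates near $\lambda^0$:
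\[
H=\sum_{j<n}a_j(1-\mu)^j+(1-\mu)^n\big(h_0+O(|1-\mu|+|\mathbf a|)\big).
\]
Here $h_0>0$ by (1). We add a mass $\sigma\delta_T$. Just after it, $D$ equals
\[
\tilde H:=D(\Phi_T(y,z))-\sigma\mu,\qquad\text{where }y=y(\mu,\mathbf a),\quad z=e^{\theta T}H(\mu,\mathbf a).
\]
By Lemma~\ref{Lpass}, \eqref{fold} and the implicit function theorem, on a fixed neighborhood of $(y_0,\zeta_0)$ we have
\begin{equation}\label{morse}
D(\Phi_T(y,z))=m_T(y)+q_T(y,z)(z-z_T(y))^2,
\end{equation}
where $m_T\Rightarrow M_0$, $z_T\Rightarrow\zeta_0$ and $q_T\Rightarrow(M(z)-M_0)/(z-\zeta_0)^2$. In particular $m_T'\to0$ and $z_T'\to0$.

Write $\sqrt{1-x}=1-\sum_{j\ge1}d_jx^j$, where all $d_j>0$, and let $\phi_0:=-1+\sum_{j=1}^nd_jx^j$. Let $\phi=\sum_{j<n}b_jx^j+d_nx^n$ be close to $\phi_0$, and let $b$ be close to $1$. For small $\e>0$ put $\mu=1-\e x$ and $\delta:=(\e M_0/q_0)^{1/2}$. Define $T$ by $e^{\theta T}h_0\e^n=\delta d_n$, and set
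\begin{gather*}
a_0:=e^{-\theta T}(z_T(y_0)+\delta b_0),\qquad a_j:=e^{-\theta T}\delta\e^{-j}b_j\quad(0<j<n),\\
\sigma:=m_T(y(1,\mathbf a))+\e M_0b.
\end{gather*}
Since $e^{-\theta T}$ is a constant multiple of $\e^{n-1/2}$, we have $T\to\infty$ and $\mathbf a=O(\delta)$. As $\e\to0$ and $\e x\to0$,
\begin{align}
z&=z_T(y_0)+\delta\big(\phi(x)+o(1)x^n\big),\label{zx}\\
m_T(y(\mu,\mathbf a))-\sigma\mu&=\e M_0\big((1+o(1))x-b\big).\label{mx}
\end{align}
For bounded $x$ we also have $y-y_0=O(\delta)$, and hence $z_T(y)-z_T(y_0)=o(\delta)$. Thus \eqref{morse} yields
\[
\frac{\tilde H}{\e M_0}\to\phi(x)^2+x-b,
\]
locally uniformly for complex $(x,b_0,\dots,b_{n-1},b)$.

Near $x=0$, $\phi=\phi_0$, $b=1$, the limit is a nonvanishing multiple of $\phi+\sqrt{b-x}$. This function is versal of order $n+1$ there. Indeed, it vanishes to exact order $n+1$, the $b_j$ control its coefficients of degree less than $n$, and its coefficient of degree $n$ is $d_n(1-b^{1/2-n})$. Moreover $\phi_0^2+x-1>0$ for all $x>0$. This is clear for $x>1$, and for $0<x\le1$ it follows from $-\phi_0>\sqrt{1-x}$. By Lemma~\ref{Lvers}~(1) we can choose $(\phi,b)\to(\phi_0,1)$ as $\e\to0$ so that $\tilde H$ is versal of order $n+1$ at $x=0$ and positive for $0<x\le2$. It is then also versal with respect to the weights $(\lambda,\sigma)$, which are positive.

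\emph{Step 2: the new orbit is slow for all $\mu\in[0,1)$.} If the state just before $T$ lies in $\{w>0,\ E<0\}$, then the state just after $T$ has $w'\le0$ or $E<0$. In that case $\tilde H>0$ implies that the orbit is slow, by Lemma~\ref{Lphase}. This settles $0<x\le2$.

Suppose that, along a sequence $\e\to0$, the orbit is not slow for some $\mu=1-\e x\ge0$ with $x>2$. We may assume $\mu\to\bar\mu$. If $\bar\mu<1$, the induction hypothesis shows that the state before $T$ tends to $\Gamma(\infty)$. Then $\tilde H\to M(\infty)-M_0\bar\mu>0$, a contradiction. If $\bar\mu=1$, then by \eqref{zx} and $d_n>0$ we may assume $z\to\bar z\in[\zeta_0,\infty]$. By Lemma~\ref{Lpass}~(2) the state before $T$ tends to $\Gamma(\bar z)$. If $\bar z>\zeta_0$, then $\tilde H\to M(\bar z)-M_0>0$. If $\bar z=\zeta_0$, then $\tilde H>0$ by \eqref{morse}, \eqref{mx} and $x>2$. Both cases give a contradiction, and the induction is complete.

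\emph{Step 3: smoothing.} Replace $\delta_{t_j}$ by $\varrho_\ell(t-t_j)$, with $\varrho_\ell$ as in Section~5. The primitives of the forcing terms converge in $L^1$ on bounded intervals. Gronwall's inequality for $(w,\,w'+\mu\int_{-\infty}^tg)$ shows that the states at $t=0$ converge locally uniformly in $(\mu,\lambda)$. They also converge on a complex neighborhood of $(1,\lambda^0)$, where $\operatorname{Re}w$ stays positive. Lemma~\ref{Lvers}~(1) gives a new $\lambda^0$ for which (2) holds, and (1) holds near $\mu=1$. On the rest of $[0,1)$, (1) persists by openness and compactness.
\end{proof}

Lemma~\ref{Lind} gives no global information for $\mu>1$. The next lemma provides the forcing term which removes this range.

\begin{lemma}\label{Lcut}
For each $\delta>0$ there are a nonnegative $g_*\in C_c^\infty(0,\infty)$ and $\zeta_*\in(0,\infty)$ with the following properties. Here $w(\cdot;\zeta,\mu)$ is the solution of \eqref{EF} with $g=g_*$ and state $\Gamma(\zeta)$ at $t=0$.
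\begin{enumerate}
\item If $g$ is continuous, $g\ge g_*(\cdot-T)$ for some $T$, and $\mu\ge1+\delta$, then \eqref{EF} has no positive solution on $\R$.
\item $w(\cdot;\infty,\mu)$ is slow for $0\le\mu\le1$.
\item $w(\cdot;\zeta,1)$ is crossing for $0\le\zeta<\zeta_*$, fast for $\zeta=\zeta_*$, and slow for $\zeta_*<\zeta\le\infty$. At $\zeta=\zeta_*$ we have $\partial_\zeta D(t)>0$ for large $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_*:=-\min F$, and choose $g_0$ with $g_0<F_*<(1+\delta)g_0$. Let $w_-$ be the smaller root of $F=-g_0$. Then $-F'\ge b_*:=-F'(w_-)>0$ on $(-\infty,w_-]$. Take $\varphi\in C_c^\infty(0,3)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[1,2]$, and put $g_*(t):=g_0\varphi(t/\ell)$ with $\ell$ large. In the situation of (1), $(w'+aw)'\le F_*-(1+\delta)g_0<0$ on an interval of length $\ell$. For large $\ell$ this contradicts \eqref{univ}.

\emph{Step 1: a small fast solution.} Assertion (2) is trivial for $\mu=0$, so let $0<\mu\le1$. The Green function $J(t):=\min\{e^{\theta t},e^{-ct}\}/(N-2)$ has integral $1/(\theta c)$ and satisfies $|J'|\le cJ$. Since $w_-^p+g_0=\theta cw_-$ and $pw_-^{p-1}<\theta c$, the map $Y\mapsto J*(Y^p+\mu g_*)$ is a contraction of $\{Y\in C_0(\R):0\le Y\le w_-\}$. Its fixed point $Y$ is a positive solution of \eqref{EF} which vanishes at $\pm\infty$. So $Y=w(\cdot;\zeta_\mu,\mu)$ for some $\zeta_\mu\in(0,\infty)$, and $Y$ is fast. Let $\zeta_*$ be the value of $\zeta_\mu$ at $\mu=1$. Comparing $Y$ with its translates in the contraction, and using $|J'|\le cJ$, we obtain
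\begin{equation}\label{Y}
|Y'|\le\min\{C/\ell,\ cY\}.
\end{equation}
Here and below the constants do not depend on $\mu$ and $\ell$.

\emph{Step 2: solutions below $Y$.} Let $\mu=1$ and $0\le\zeta<\zeta_*$. Then $v:=Y-w$ and $v'$ are positive near $-\infty$, and $v''+av'\ge b_*v$ while $v>0$. So $v$ increases forever, and $w=Y-v$ becomes negative. In the same way, $v:=\partial_\zeta w|_{\zeta=\zeta_*}$ and $v'$ are positive. Thus $\partial_\zeta D=v'+S'(Y)v>0$ for large $t$.

\emph{Step 3: solutions above $Y$.} It remains to show that $w=w(\cdot;\zeta,\mu)$ is slow for $\zeta_\mu<\zeta\le\infty$. The function $v:=w-Y$ is positive near $-\infty$. While it is positive,
\[
v''+av'-b(t)v+R(v)=0,\quad b:=-F'(Y)\ge b_*,\quad R(v):=p(p-1)v^2\!\int_0^1\!(1-\tau)(Y+\tau v)^{p-2}d\tau.
\]
Let $\bar p:=\min\{p,2\}$. Then $R(v)/v^{\bar p}$ is nondecreasing in $v$, so $\int_0^vR\le vR(v)/(\bar p+1)$. If $p<2$, then $R\le CY^{p-2}v^2$, and \eqref{Y} gives $|Y'|\le C\ell^{1-p}Y^{2-p}$. If $p\ge2$, then $R\le Cv^2$ for $v\le1$. In both cases
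\begin{equation}\label{YR}
|Y'|R\le C\ell^{1-\bar p}(v^2+vR).
\end{equation}
Fix $\vartheta\in(2,\bar p+1)$, and for $\sigma>0$ let
\[
P:=\frac{v'^2}2-\frac{bv^2}2+\int_0^vR+\sigma\Big(vv'+\frac{av^2}2\Big).
\]
Differentiation gives $P'=-(a-\sigma)v'^2+\sigma bv^2-\sigma vR+Y'R$. Therefore
\begin{align*}
P'+\vartheta\sigma P\le{}&-\Big(a-\sigma-\frac{\vartheta\sigma}2\Big)v'^2-\sigma\Big(\frac\vartheta2-1\Big)b_*v^2-\sigma\Big(1-\frac\vartheta{\bar p+1}\Big)vR\\
&+\vartheta\sigma^2\Big(vv'+\frac{av^2}2\Big)+Y'R.
\end{align*}
We first fix $\sigma$ small, with $\vartheta\sigma<2c$, and then take $\ell$ large. By \eqref{YR} the right side is then negative. Since $P$ is bounded near $-\infty$, the function $e^{\vartheta\sigma t}P$ is negative and decreasing while $v>0$. At a first zero of $v$ we would have $P\ge0$. So $w>Y$ on $\R$, and $w$ is slow or fast. If it were fast, then $P=O(e^{-2ct})$, so $e^{\vartheta\sigma t}P\to0$ as $t\to\infty$, which is impossible.
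\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(1) This follows from Lemma~\ref{Lap}~(3) and Theorem~\ref{T1}. For $p=p_S(\alpha)$ and $\mu=0$ we use the solution $\gamma r^{-\theta}$.

(2) The pair is admissible by Theorem~\ref{TKM}, and $u^*_0=\gamma r^{-\theta}$ has slow decay. A singular solution $U$ satisfies $r^2pKU^{p-1}\to p\theta c>(N-2)^2/4$ as $r\to0$. It violates \eqref{stab}, by the optimality of Hardy's constant. Hence $\mu^*\notin\calE$.

For the converse, let $n$ be the degree of $Q$, and take $g_\lambda$, $\lambda^0$, $y$ and $H$ from Lemma~\ref{Lind}. Since $n$ is odd, $H(\mu,\lambda^0)$ has the sign of $1-\mu$ near $\mu=1$. So there is $\delta>0$ such that the singular orbit for $g_{\lambda^0}$ is crossing for $1<\mu\le1+\delta$. Take $g_*$ from Lemma~\ref{Lcut} for this $\delta$, and consider
\[
g=g_\lambda+g_*(\cdot-T).
\]
By Lemma~\ref{Lcut}~(1), the singular orbit for $g$ is crossing whenever $\mu\ge1+\delta$.

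Fix a large $L$. Consider the solution with state $\Phi_T(y,z)$ at time $T$, where $(y,z,\mu)$ lies in a fixed small neighborhood of $(y_0,\zeta_*,1)$. It is slow, fast or crossing according to the sign of $D(T+L)$. By Lemmas~\ref{Lpass}~(1) and \ref{Lcut}~(3) and the implicit function theorem, this is the sign of $z-\hat z_T(y,\mu)$, where $\hat z_T\Rightarrow\hat z(\mu)$ and $\hat z(1)=\zeta_*$. For the singular orbit we have $z=e^{\theta T}H$. We therefore put
\[
H_T(\mu,\lambda):=H(\mu,\lambda)-e^{-\theta T}\hat z_T(y(\mu,\lambda),\mu).
\]
Then $H_T\Rightarrow H$. By Lemma~\ref{Lvers}~(1) there are $\lambda^T\to\lambda^0$ such that $H_T$ is versal of order $n$ at $(1,\lambda^T)$, and $H_T(\mu,\lambda^T)$ has the sign of $1-\mu$ on a fixed neighborhood of $1$.

We claim that, for large $T$ and $\lambda=\lambda^T$, the singular orbit is slow for all $\mu<1$ and crossing for all $\mu>1$. Otherwise the claim fails along a sequence $T\to\infty$ at points $\mu_T\to\bar\mu\in[0,1+\delta]$. If $\bar\mu>1$, the orbit is crossing before time $T$. If $\bar\mu<1$, its state at time $T$ tends to $\Gamma(\infty)$, so it is slow by Lemma~\ref{Lcut}~(2). Let $\bar\mu=1$. Then $z-\hat z_T$ has the sign of $1-\mu_T$, and along a subsequence one of the following cases occurs.
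\begin{itemize}
\item $z\le0$. Then $\mu_T>1$. Since $D(0)\le0$, $w(0)<\gamma$ and $g_*\not\equiv0$, \eqref{D} shows that the orbit is crossing.
\item $z>0$ and $z\to\bar z\in[0,\infty]\setminus\{\zeta_*\}$. The state at time $T$ tends to $\Gamma(\bar z)$ by Lemma~\ref{Lpass}~(2). We use Lemma~\ref{Lcut}~(3) and openness. If $\bar z>\zeta_*$, then $\mu_T<1$ and the orbit is slow. If $\bar z<\zeta_*$, then $\mu_T>1$ and the orbit is crossing.
\item $z\to\zeta_*$. Then the sign of $z-\hat z_T$ decides, so the orbit is slow if $\mu_T<1$ and crossing if $\mu_T>1$.
\end{itemize}
In each case the claim holds at $\mu_T$, a contradiction.

Fix such a $T$. Near $(1,\lambda^T)$ the behavior of the singular orbit is decided by the sign of $H_T$, and $\partial_\mu^nH_T(1,\lambda^T)<0$. Take $\lambda=\lambda^\e$ from Lemma~\ref{Lvers}~(2). Then \eqref{pattern} holds on a fixed neighborhood of $\mu=1$. For small $\e$ it holds on the rest of $[0,1+\delta]$ by the claim, openness and compactness. It holds for $\mu\ge1+\delta$ as noted above. Thus $f(r):=r^{-2-\theta}g(\log r)$ has the required properties.

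(3) We adapt the comparison with $\gamma r^{-\theta}$ which is classical for $f=0$; see \cite{W}. Since $F'(\gamma)=(p-1)\theta c\le a^2/4$, we can factor
\[
\mathcal L:=\partial_t^2+a\partial_t+F'(\gamma)=(\partial_t+\nu_1)(\partial_t+\nu_2),\qquad0<\nu_1\le\nu_2,\quad\nu_1\le a/2<c.
\]
If $z$ and $\mathcal Lz$ are bounded near $-\infty$, then
\begin{equation}\label{conv}
z(t)=\int_{-\infty}^tk(t-\tau)\,\mathcal Lz(\tau)\,d\tau,\qquad k(t):=\int_0^te^{-\nu_1(t-\tau)-\nu_2\tau}d\tau\ge0.
\end{equation}
Let $w$ be any solution of \eqref{EF} which is bounded near $-\infty$. By convexity, $\mathcal L(\gamma-w)=F(w)-F'(\gamma)(w-\gamma)+\mu g\ge0$. Hence $w\le\gamma$.

Let $0\le\mu<\mu^*$. Let $w^*$ correspond to $u^*_\mu$, and let $w$ correspond to a solution $u$ of \eqref{ODE} for some $\mu'>\mu$. Then $z:=w^*-w$ satisfies
\[
\mathcal Lz=b(t)z+(\mu'-\mu)g,\qquad b:=F'(\gamma)-\int_0^1F'(w+\tau z)\,d\tau\ge0.
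\]
By \eqref{conv}, the negative part of $z$ satisfies $z_-(t)\le\int_{-\infty}^tk(t-\tau)b(\tau)z_-(\tau)\,d\tau$. If $u$ is bounded, then $z\to\gamma$ at $-\infty$. If $u$ is singular, then $b\to0$ at $-\infty$, and so $\sup_{t\le t_0}z_-\le\frac12\sup_{t\le t_0}z_-$ for very negative $t_0$. In both cases $z_-=0$ near $-\infty$, and Gronwall's inequality gives $z\ge0$ on $\R$.

Thus $w^*\ge w>0$. Moreover, \eqref{conv} and $g\not\equiv0$ give $w^*\ge z\ge C^{-1}e^{-\nu_1t}$ for large $t$. Since $\nu_1<c$, we conclude that $\mu\in\calS$. The set $\calE$ is closed, so $\calE=[0,\mu^*]$. Its maximum belongs to $\calF$ by Theorem~\ref{TKM}.
\end{proof}

\begin{remark}\label{ratio}
For $K=r^\alpha$ and $p>p_S(\alpha)$ we have $\mu^*\le C(N,p,\alpha)\min\calF$. Indeed, let $\Lambda:=\sup_t\int_t^{t+1}g$. Integrating \eqref{EF} and using \eqref{univ} gives $\mu^*\Lambda\le C$. On the other hand, $(\gamma,0)$ is exponentially stable, so the singular orbit stays near it whenever $\mu\Lambda$ is below a constant depending only on $N$, $p$ and $\alpha$. Such $\mu$ belong to $\calS$. Hence the points of $\calF$ cannot be placed arbitrarily in Theorem~\ref{T3}~(2), although they can in Theorem~\ref{T2}.
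\end{remark}

\end{document}
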